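\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\PM}{\mathbf{PM}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\bx}{\mathbin{\Box}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\title{Reflective Hopf Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
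Sanchez proved that a comonoid and a monoid in species that are related by a Galois connection are dual, and he deduced cofreeness when the monoid has unique factorization. We determine the dual of every Hopf monoid of this kind, with no hypothesis on factorizations: the comonoid extends to a Hopf monoid if and only if the adjoint monoid is free partially commutative. In the commutative case this gives a complete classification by labelled graphs.

These results come from a structure theorem for the larger class of reflective Hopf monoids, in which M\"obius inversion gives a basis for the kernel of each comultiplication map. This class contains matroids, for which we show that no Galois connection exists. We present the dual by commutator relations, compute its bar homology, and give a necessary and sufficient condition for cofreeness. As an application, we extend the unique factorization and cofreeness theorems of Crapo and Schmitt from matroids to $d$-polymatroids.
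\end{abstract}

\maketitle

\section{Introduction}

The coproduct of a combinatorial Hopf algebra often becomes simple after M\"obius inversion over a partial order on its basis. Aguiar and Sottile \cite{AS} used the weak order in this way for permutations. Crapo and Schmitt \cite{CS08} did the same for matroids, and they asked for the natural class of Hopf algebras to which these examples belong.

Sanchez \cite{San} proposed an answer in the language of species. Let $\bF$ be a species of posets with a comultiplication $\Delta$ and a multiplication $\Box$. They form an \textbf{adjoint pair} if
\[ \Delta_{S,T}(x)\le (y,z)\iff x\le y\bx z. \]
The \textbf{inverted basis} of $\kk\bF$ is $\omega_x=\sum_{x\le y}\mu(x,y)\,y$. The main theorem of \cite{San} states that $x\mapsto\omega_x^*$ is an isomorphism from $(\kk\bF,\Box)$ to the dual of $(\kk\bF,\Delta)$. As a consequence, the indecomposables of $\Box$ index a basis of the primitives, and the comonoid is cofree provided that $\Box$ has unique factorization.

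Two questions remain. The first is how much of the Galois connection is needed. Contrary to what is suggested in \cite[\S5]{San}, matroids do not form an adjoint pair for any basis and any order (Proposition \ref{prop:notadjoint}). The second is which monoids can appear as the dual. In \cite{San}, outside the case where $\Box$ is itself the Hopf product, unique factorization is a hypothesis to be checked in each example. We answer both questions for Hopf monoids.

For the first, call $(\bF,\Delta)$ \textbf{reflective} if each $\Delta_{S,T}$ has a section $\Box_{S,T}$ such that $\Box_{S,T}\circ\Delta_{S,T}$ is a closure operator. We do not ask that $\Delta$ preserve the order or that $\Box$ be associative. The full definition in Section 3 also allows $\Delta_{S,T}(x)=0$. Throughout, $\kk$ is a field of characteristic $0$.

\begin{theorem}\label{thm:A}
Let $\kk\bF$ be a Hopf monoid in which each $\Delta_{S,T}$ sends basis elements to tensors of basis elements or to zero. It is reflective if and only if the kernel of each $\Delta_{S,T}$ is spanned by part of the inverted basis.
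\end{theorem}

Call $S$ a \textbf{separator} of $x$ if $x$ is in the image of $\Box_{S,T}$. Let $\bB_k$ be the species of elements whose separators form a Boolean lattice of rank $k$, so that $\bB_1$ consists of the indecomposables. Our answer to the second question is the following.

\begin{theorem}\label{thm:B}
Let $\kk\bF$ be a reflective Hopf monoid with dual $\bA$.
\begin{enumerate}
\item The separators of any element are closed under union and intersection.
\item The monoid $\bA$ is generated by the $\omega_a^*$ with $a\in\bB_1$. It has one defining relation for each $x\in\bB_2$, namely
\[ \sum_{y\bx_{S,T}z\,\le\, x}(y^*z^*-z^*y^*)=0, \]
where $S$ and $T$ are the two proper nonempty separators of $x$.
\item For every $k$, the $k$th bar homology of $\bA$ has a basis indexed by $\bB_k$. The associated graded monoid of $\bA$ is Koszul.
\end{enumerate}
\end{theorem}

The case $k=1$ of (3) corresponds to the descriptions of the primitives in \cite{San} and \cite{CS08}. The case $k=2$ decides cofreeness.

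\begin{theorem}\label{thm:C}
A reflective Hopf monoid is cofree if and only if $\bB_2$ is empty. Its Hopf algebra of unlabelled objects is cofree if and only if every $x\in\bB_2$ has an automorphism exchanging its two proper nonempty separators.
\end{theorem}

For adjoint pairs the relations reduce to commutations, and we obtain the following sharp form of Sanchez's theorem. A \textbf{trace monoid}, or free partially commutative monoid, is one whose only defining relations say that certain pairs of generators commute.

\begin{theorem}\label{thm:D}
Let $(\bF,\Delta)$ and $(\bF,\Box)$ be an adjoint pair. Then $(\kk\bF,\Delta)$ is the comonoid of a Hopf monoid if and only if $(\bF,\Box)$ is a trace monoid. If this Hopf monoid is commutative, then it is dual, as a Hopf monoid, to $(\kk\bF,\Box)$ with primitive generators.
\end{theorem}

We use this to classify the commutative Hopf monoids with an adjoint pair up to isomorphism (Theorem \ref{thm:classification}). Every finite pattern of commutations occurs, already among the poset Hopf monoids of \cite{San}. There is also a version with no reference to species.

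\begin{theorem}\label{thm:E}
Let $H$ be a connected graded Hopf algebra of finite type. Suppose that it has a homogeneous basis $\{\omega_x\}$, indexed by a monoid $M$, with $\Delta(\omega_x)=\sum_{yz=x}\omega_y\otimes\omega_z$. Then $M$ is a trace monoid. In particular, $H$ is cofree if and only if no two distinct indecomposables of $M$ commute.
\end{theorem}

One might hope that the dual of every reflective Hopf monoid becomes a monoid algebra once labels are forgotten, as happens for matroids. We disprove this with two-coloured matroids (Proposition \ref{prop:coloured}), so the sums in Theorem \ref{thm:B}(2) cannot be avoided.

Our definition is modelled on the work of Crapo and Schmitt. They found the closure operators for matroids \cite{CS08}, and they used cyclic flats to prove that the separators of a matroid form a lattice \cite{CS05}. We show that the lattice property is forced by the existence of any compatible product. When $\Box$ is itself the product of a set Hopf monoid, factorization theorems were proved by Marberg \cite{Mar} in the commutative case and by Penaguiao \cite{Pen} in the cocommutative case. Theorem \ref{thm:E} extends a theorem of Duchamp and Luque \cite{DL}, which covers the case where the product of $H$ is the shuffle product. Different sufficient conditions for a well-behaved inverted basis appear in \cite{BGLPV}.

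Section 2 collects the background. Section 3 treats reflective Hopf monoids and proves Theorems \ref{thm:A}--\ref{thm:C}. Section 4 treats adjoint pairs and proves Theorems \ref{thm:D} and \ref{thm:E}. Section 5 covers permutations, polymatroids, and coloured matroids.

\section{Posets and Hopf Monoids}

\subsection{Poset Background}
All posets are finite. We identify the dual of $\kk P$ with the space of functions on $P$, and we write $x^*$ for the indicator function of $\{x\}$. By M\"obius inversion, the basis dual to $\{\omega_x\}$ is
\[ \zeta_x:=\omega_x^*=\sum_{y\le x}y^*. \]

Let $L$ be a family of subsets of $I$ that contains $\emptyset$ and $I$ and is closed under union and intersection. By Birkhoff's theorem, there is a unique partition of $I$ into \textbf{blocks}, with a partial order on the blocks, such that $L$ consists of the unions of order ideals. Maximal chains of $L$ correspond to linear extensions of this order. The lattice $L$ is Boolean exactly when the blocks form an antichain.

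\begin{lemma}\label{lem:lattice}
Suppose that $L$ has $k\ge1$ blocks, and let $K$ be the order complex of $L\setminus\{\emptyset,I\}$. If $L$ is not Boolean, then $K$ is contractible. If $L$ is Boolean, then the reduced homology of $K$ is one-dimensional and lies in degree $k-2$. A permutation of the blocks acts on it by its sign.
\end{lemma}

\begin{proof}
This is standard. In the Boolean case, $K$ is the barycentric subdivision of the boundary of a simplex with $k$ vertices. Otherwise the union $U$ of the minimal blocks is not $I$, and $S\mapsto S\cap U$ maps $L\setminus\{\emptyset,I\}$ to itself. Comparable order-preserving maps are homotopic, so $S\supseteq S\cap U\subseteq U$ shows that the identity is homotopic to a constant.
\end{proof}

\subsection{Species and Hopf Monoids}
We follow the conventions of \cite{AM10,San}. A \textbf{poset species} $\bF$ is a functor from finite sets with bijections to finite posets. Vector species are finite-dimensional on each set. All monoids and comonoids are connected.

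\begin{definition}
A \textbf{based comonoid} $(\bF,\Delta)$ is a poset species with a comonoid structure on $\kk\bF$ such that, for $x\in\bF[S\sqcup T]$, the element $\Delta_{S,T}(x)$ is either $0$ or $y\otimes z$ with $y\in\bF[S]$ and $z\in\bF[T]$. The \textbf{fibre} over $(y,z)$ is the set of $x$ with $\Delta_{S,T}(x)=y\otimes z$.
\end{definition}

In the dual monoid $(\kk\bF)^*$, the product $y^*z^*$ is the indicator function of the fibre over $(y,z)$.

\begin{example}
Matroids will be our running example. Put $x\le y$ if every basis of $x$ is a basis of $y$, and let $\Delta_{S,T}(x)=x|S\otimes x/S$. This is a based comonoid, and direct sum makes it a Hopf monoid.
\end{example}

Now let $\bA$ be a Hopf monoid in vector species. We write $\nu_{S,T}(f\otimes g)=fg$ for its product and $\delta$ for its coproduct. For $f\in\bA[S]$, $g\in\bA[T]$ and $S\sqcup T=U\sqcup V$, the compatibility axiom reads
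\begin{equation}\label{eq:compat}
\delta_{U,V}(fg)=\sum f'g'\otimes f''g'',
\end{equation}
where $\delta_{S\cap U,S\cap V}(f)=\sum f'\otimes f''$ and $\delta_{T\cap U,T\cap V}(g)=\sum g'\otimes g''$. In particular,
\begin{equation}\label{eq:retract}
\delta_{S,T}(fg)=\delta_{S,T}(gf)=f\otimes g.
\end{equation}

An ordered set partition $\pi=(S_1,\dots,S_k)$ of $I$ has length $\ell(\pi)=k$. Its \textbf{flag} is the chain of sets $S_1\cup\dots\cup S_i$ with $0<i<k$. Let $\nu_\pi$ and $\delta_\pi$ be the iterated product and coproduct, and let $h_\pi=\nu_\pi\delta_\pi$. In any monoid $\bA$, we write $\bA_\pi\subseteq\bA[I]$ for the image of $\nu_\pi$ and $\bA_S$ for the image of $\nu_{S,I\setminus S}$. The ideal of elements supported on nonempty sets is $\bA_+$.

\begin{lemma}\label{lem:hopf}
Let $\bA$ be a Hopf monoid.
\begin{enumerate}
\item The map $\nu_\pi$ is injective, and $\bA_\pi$ is the intersection of the $\bA_S$ with $S$ in the flag of $\pi$.
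\item For $S,U\subseteq I$, we have $\bA_S\cap\bA_U\subseteq\bA_{S\cap U}\cap\bA_{S\cup U}$.
\item If $\sum f_ig_i=\sum g'_jf'_j$ with $f_i,f_j'\in\bA[S]$ and $g_i,g_j'\in\bA[T]$, then $\sum f_i\otimes g_i=\sum f'_j\otimes g'_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:retract}, $\delta_\pi\nu_\pi$ is the identity. So $\nu_\pi$ is injective and $h_\pi$ is a projection onto $\bA_\pi$. For $\tau=(T_1,\dots,T_l)$, let $\pi\tau$ list the nonempty sets $S_i\cap T_j$ in lexicographic order of $(i,j)$. By \eqref{eq:compat}, $h_\pi$ maps $\bA_\tau$ into $\bA_{\pi\tau}$. Hence
\[ \bA_\pi\cap\bA_\tau\subseteq\bA_{\pi\tau}. \]
Associativity gives $\bA_\pi\subseteq\bA_S$ for $S$ in the flag of $\pi$. Since $\pi$ is the product of the partitions $(S,I\setminus S)$ for these $S$, we obtain (1). The product of $(S,I\setminus S)$ and $(U,I\setminus U)$ consists of the nonempty terms of
\[ (S\cap U,\ S\setminus U,\ U\setminus S,\ I\setminus(S\cup U)), \]
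which gives (2). For (3), apply $\delta_{S,T}$ and use \eqref{eq:retract}.
\end{proof}

\subsection{Trace Monoids}
Let $\bQ$ be a set species with each $\bQ[I]$ finite and $\bQ[\emptyset]=\emptyset$. A \textbf{word} on $I$ is a sequence $a_1\cdots a_k$ with $a_i\in\bQ[S_i]$ and $I=S_1\sqcup\dots\sqcup S_k$. The words form a basis of the free monoid $\mathcal T(\bQ)$.

\begin{definition}
A \textbf{commutation graph} is such a species $\bQ$ with a symmetric relation $\sim$ on the isomorphism classes of its elements. Loops are allowed. Its \textbf{trace monoid} $\bM(\bQ)$ is the set monoid of words modulo the relations $ab=ba$ for $a\sim b$.
\end{definition}

This is the species version of the monoids of Cartier and Foata \cite{CF}. Commutators of primitive elements are primitive, so $\kk\bM(\bQ)$ is a cocommutative Hopf monoid with primitive generators (compare \cite{Sch}). We denote its dual Hopf monoid by $\Sh(\bQ)$.

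\section{Reflective Hopf Monoids}

In this section $(\bF,\Delta)$ is a based comonoid and $\bA=(\kk\bF)^*$ is its dual.

\subsection{Main Definition and Result}

\begin{definition}
The based comonoid $(\bF,\Delta)$ is \textbf{reflective} if for each $I=S\sqcup T$ there is a map $\Box=\Box_{S,T}\colon\bF[S]\times\bF[T]\to\bF[I]$ such that
\begin{itemize}
\item[(R1)] $\Delta_{S,T}(y\bx z)=y\otimes z$;
\item[(R2)] $x\le y\bx z$ if and only if $\Delta_{S,T}(x)=y'\otimes z'$ for some $y',z'$ with $y'\bx z'\le y\bx z$.
\end{itemize}
A \textbf{reflective Hopf monoid} is a Hopf monoid $\kk\bF$ with such a comultiplication. Its product is not required to respect the basis or the order.
\end{definition}

The axioms make $y\bx z$ the maximum of the fibre over $(y,z)$. So $\Box$ is unique and commutes with relabelling. If $\Delta_{S,T}$ never vanishes and (R1) holds, then (R2) says that $\Box_{S,T}\circ\Delta_{S,T}$ is a closure operator.

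\begin{example}
Matroids are reflective, with $\Box$ the free product \cite{CS08}. We verify this in greater generality in Lemma \ref{lem:poly}.
\end{example}

Let $\Sep(x)$ be the set of \textbf{separators} of $x\in\bF[I]$, that is, of the $S\subseteq I$ for which $x$ is in the image of $\Box_{S,I\setminus S}$. It contains $\emptyset$ and $I$. The comultiplication maps of a Hopf monoid are surjective by \eqref{eq:retract}, so the next result contains Theorem \ref{thm:A}.

\begin{theorem}\label{thm:char}
Suppose that every $\Delta_{S,T}$ is surjective. Then $(\bF,\Delta)$ is reflective if and only if every $\ker\Delta_{S,T}$ is spanned by a subset of the inverted basis. In this case
\[ S\in\Sep(x)\iff\zeta_x\in\bA_S\iff\Delta_{S,T}(\omega_x)\ne0, \]
these $\zeta_x$ form a basis of $\bA_S$, and for $S\in\Sep(x)$ we have
\begin{equation}\label{eq:zeta}
\zeta_x=\sum_{y\bx_{S,T}z\,\le\, x}y^*z^*.
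\end{equation}
\end{theorem}

\begin{proof}
The space $\bA_S$ is the annihilator of $\ker\Delta_{S,T}$. So for $C\subseteq\bF[I]$, the kernel is spanned by $\{\omega_x: x\notin C\}$ exactly when $\bA_S$ is spanned by $\{\zeta_c:c\in C\}$. The fibres are disjoint and nonempty, so their indicator functions $y^*z^*$ form a basis of $\bA_S$.

Suppose that $\bF$ is reflective. Then (R2) gives \eqref{eq:zeta}. The elements $\zeta_{y\bx z}$ therefore lie in $\bA_S$. They are distinct by (R1), so they form a basis of $\bA_S$.

Conversely, suppose that $\{\zeta_c:c\in C\}$ spans $\bA_S$. For $c\in C$, the set $\{x:x\le c\}$ is then a union of fibres. In particular, $c$ lies in a fibre and is its maximum. Since $|C|=\dim\bA_S$ is the number of fibres, every fibre has a maximum, and this maximum lies in $C$. Let $y\bx z$ be the maximum of the fibre over $(y,z)$. Then (R1) holds. The set $\{x:x\le y\bx z\}$ is a union of fibres, and it contains a fibre exactly when it contains the maximum of that fibre. This is (R2).
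\end{proof}

For the rest of this section, $\kk\bF$ is a reflective Hopf monoid.

\begin{theorem}\label{thm:lattice}
For every $x$, the family $\Sep(x)$ is closed under union and intersection. For every $\pi$, the $\zeta_x$ such that $\Sep(x)$ contains the flag of $\pi$ form a basis of $\bA_\pi$.
\end{theorem}

\begin{proof}
If $S,U\in\Sep(x)$, then $\zeta_x\in\bA_S\cap\bA_U$. Lemma \ref{lem:hopf}(2) and Theorem \ref{thm:char} give $S\cap U,\,S\cup U\in\Sep(x)$. The second claim follows from Lemma \ref{lem:hopf}(1), because each $\bA_S$ is spanned by a subset of the same basis $\{\zeta_x\}$.
\end{proof}

The \textbf{blocks} of $x$ are those of $\Sep(x)$, and $\ell(x)$ is their number. Let $\bB_k$ be the species of $x$ with $\ell(x)=k$ and $\Sep(x)$ Boolean. We write $\bQ=\bB_1$ and call its elements \textbf{indecomposable}.

\subsection{Factorization}
If the maps $\Box_{S,T}$ are order-preserving, then $\Box$ is associative. Indeed, suppose that $\Delta_{R,S,T}(x)=y\otimes z\otimes w$. Then $\Delta_{R\sqcup S,T}(x)=u\otimes w$ with $u\le y\bx z$, so $x\le u\bx w\le(y\bx z)\bx w$. Thus $(y\bx z)\bx w$ is the largest such $x$, and by symmetry so is $y\bx(z\bx w)$.

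\begin{theorem}\label{thm:factor}
Suppose that $\Box$ is associative. The factorizations of $x$ into indecomposables are in bijection with the maximal chains of $\Sep(x)$, and each has $\ell(x)$ factors. The monoid $(\bF,\Box)$ is presented by the generators $\bQ$ and the relations
\begin{equation}\label{eq:exchange}
a\bx_{S,T}b=b'\bx_{T,S}a'
\end{equation}
that equate the two factorizations of an element of $\bB_2$.
\end{theorem}

\begin{proof}
Let $\pi=(S_1,\dots,S_k)$. The iterated product $\Box_\pi$ is injective by (R1), and the flag of $\pi$ consists of separators of each element of its image. By Theorem \ref{thm:lattice}, the number of $x$ with this property is $\dim\bA_\pi=\prod_i|\bF[S_i]|$. Hence $x$ factors along $\pi$ exactly when $\Sep(x)$ contains the flag of $\pi$, and the factors are then unique. By uniqueness, refining the flag amounts to decomposing a factor. This proves the first claim.

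Any two linear extensions of a poset are connected by exchanges of adjacent elements. Suppose that two maximal chains differ by exchanging adjacent blocks $S$ and $T$. Apply uniqueness to the partition in which $S$ and $T$ are merged. It shows that the two factorizations agree apart from a substitution \eqref{eq:exchange}. The element $a\bx_{S,T}b$ has two blocks and has both $S$ and $T$ as separators, so it lies in $\bB_2$.
\end{proof}

\begin{example}
Let $p(i)$ and $q(i)$ be the coloop and the loop on $\{i\}$. The uniform matroid of rank one on $\{1,2\}$ equals both $p(1)\bx q(2)$ and $p(2)\bx q(1)$. So \eqref{eq:exchange} need not be a commutation.
\end{example}

\subsection{Primitives and Higher Homology}
By Theorem \ref{thm:char}, the $\omega_a$ with $a\in\bQ$ form a basis of the primitives of $\kk\bF$. Dually, the $\zeta_a$ give a basis of $\bA_+/\bA_+^2$. This quotient is the first homology of the \textbf{bar complex}, which for $I\neq\emptyset$ is
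\begin{gather*}
C_k[I]=\bigoplus_{(S_1,\dots,S_k)}\bA[S_1]\otimes\dots\otimes\bA[S_k],\\
\partial(f_1|\cdots|f_k)=\sum_{i=1}^{k-1}(-1)^{i-1}f_1|\cdots|f_if_{i+1}|\cdots|f_k.
\end{gather*}
The direct sum is over ordered set partitions of $I$. We write $\Tor_k[I]$ for the homology. The next proof adapts the familiar computation of $\Tor$ for a monoid algebra by order complexes; see \cite{PRS}.

\begin{theorem}\label{thm:tor}
There is a decomposition $\Tor_k[I]=\bigoplus_{x\in\bB_k[I]}L_x$ into lines, compatible with relabelling. An automorphism of $x$ acts on $L_x$ by the sign of the permutation that it induces on the blocks.
\end{theorem}

\begin{proof}
Use $\nu_\pi$ to identify the summand indexed by $\pi$ with $\bA_\pi$. The terms of $\partial$ become inclusions between these subspaces. By Theorem \ref{thm:lattice}, $C_k[I]$ then has a basis of pairs consisting of an element $\zeta_x$ and a chain of $k-1$ proper nonempty separators of $x$. The differential keeps $\zeta_x$ and deletes members of the chain with alternating signs. So the bar complex is the direct sum over $x$ of the reduced chain complexes of $\Sep(x)\setminus\{\emptyset,I\}$, shifted up by two. Now apply Lemma \ref{lem:lattice}.
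\end{proof}

Let $\gr\bA=\bigoplus_n\bA_+^n/\bA_+^{n+1}$, where the $n$th summand has weight $n$. It is \textbf{Koszul} if its $k$th bar homology lies in weight $k$ for all $k$; see \cite{Men}. We write $\bF(t)=\sum_n|\bF[\{1,\dots,n\}]|\,t^n/n!$, and similarly for other species.

\begin{corollary}\label{cor:koszul}
The monoid $\gr\bA$ is Koszul, and
\[ \frac1{\bF(t)}=1+\sum_{k\ge1}(-1)^k\,\bB_k(t). \]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:lattice}, $\bA_+^n$ is spanned by the $\zeta_x$ with $\ell(x)\ge n$. The map $\nu_\pi$ respects the filtrations given by the powers of $\bA_+$. By \eqref{eq:compat}, so does its left inverse $\delta_\pi$. The identification in the previous proof is therefore an isomorphism of filtered complexes. Hence the bar complex of $\gr\bA$ is the same direct sum, with the summand of $x$ in weight $\ell(x)$. This summand has homology only in degree $\ell(x)$.

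For the formula, take the Euler characteristic of the bar complex and use $\sum_{k\ge0}(-1)^k(\bF(t)-1)^k=1/\bF(t)$.
\end{proof}

\subsection{Duality}
Since the $\zeta_a$ with $a\in\bQ$ span $\bA_+$ modulo $\bA_+^2$, the morphism $\mathcal T(\bQ)\to\bA$ with $a\mapsto\zeta_a$ is surjective. Choose a section $s$ that commutes with relabelling, which is possible in characteristic $0$.

Let $x\in\bB_2$ have blocks $S$ and $T$. Formula \eqref{eq:zeta} holds for both $(S,T)$ and $(T,S)$, so Lemma \ref{lem:hopf}(3) gives
\begin{equation}\label{eq:sym}
y\bx_{S,T}z\le x\iff z\bx_{T,S}y\le x.
\end{equation}
The following element of $\mathcal T(\bQ)$ therefore depends on the order of the blocks only up to sign:
\[ \rho_x=\sum_{y\bx_{S,T}z\,\le\, x}\big(s(y^*)s(z^*)-s(z^*)s(y^*)\big). \]

\begin{theorem}\label{thm:duality}
The map $a\mapsto\omega_a^*$ induces an isomorphism of monoids
\[ \mathcal T(\bQ)/(\rho_x:x\in\bB_2)\cong(\kk\bF)^*. \]
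\end{theorem}

\begin{proof}
For $x\in\bB_2$, let $c_x=\sum(y^*|z^*-z^*|y^*)$, with the same range of summation as in $\rho_x$. By \eqref{eq:zeta} and \eqref{eq:sym}, both $\sum y^*z^*$ and $\sum z^*y^*$ equal $\zeta_x$. So $c_x$ is a cycle that spans $L_x$, and $\rho_x$ maps to $0$ in $\bA$. Let $\bA'$ be the quotient in the statement and $\theta\colon\bA'\to\bA$ the induced surjection.

We show by induction on $|I|$ that $\theta$ is injective on $\bA'[I]$. The case $I=\emptyset$ is clear. Since $\theta$ is bijective on smaller sets, we may define
\[ \psi\colon C_2[I]\to\bA'[I],\qquad f|g\mapsto\theta^{-1}(f)\,\theta^{-1}(g). \]
Then $\theta\psi=\partial$. The map $\psi$ kills boundaries by associativity, and it kills each $c_x$ because $\rho_x=0$ in $\bA'$. By Theorem \ref{thm:tor}, it kills all of $\ker\partial$. So $\theta$ is injective on the image of $\psi$.

Finally, $\bA'[I]$ is spanned by this image and by $\bQ[I]$. The first is sent into $\bA_+^2[I]$. The second is sent to vectors that are linearly independent modulo $\bA_+^2[I]$. This completes the induction.
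\end{proof}

Theorem \ref{thm:B} is now proved.

\subsection{Cofreeness and the Fock Functor}
A comonoid is \textbf{cofree} if its dual monoid is free, and a graded coalgebra is cofree if its graded dual is a free algebra. The Fock functor \cite[Chapter 15]{AM10} sends $\kk\bF$ to the Hopf algebra $\mathcal F(\kk\bF)$ spanned by isomorphism classes, with $\Delta([x])=\sum_{S\sqcup T=I}[\Delta_{S,T}(x)]$. The next result contains Theorem \ref{thm:C}.

\begin{theorem}\label{thm:cofree}
Let $\kk\bF$ be a reflective Hopf monoid.
\begin{enumerate}
\item It is cofree if and only if $\bB_2$ is empty.
\item The Hopf algebra $\mathcal F(\kk\bF)$ is cofree if and only if every $x\in\bB_2$ has an automorphism exchanging its blocks.
\end{enumerate}
If $\Box$ is associative, then the condition in (1) holds exactly when factorizations into indecomposables are unique. The condition in (2) then holds exactly when the sequence of isomorphism classes of the factors is unique.
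\end{theorem}

\begin{proof}
If $\bB_2$ is empty, then $\bA$ is free by Theorem \ref{thm:duality}. Conversely, a free monoid has $\bA_S\cap\bA_T=0$ for complementary nonempty sets $S$ and $T$, since no word has initial segments on both. An element $x\in\bB_2$ would give a nonzero vector $\zeta_x$ in such an intersection.

The graded dual $A$ of $\mathcal F(\kk\bF)$ consists, in degree $n$, of the $S_n$-invariants of $\bA[\{1,\dots,n\}]$. Its product is $f\cdot g=\sum_{S\sqcup T}f_Sg_T$, where $f_S$ and $g_T$ are the copies of $f$ and $g$ on sets of the appropriate sizes. The $S_n$-orbits of ordered set partitions are indexed by compositions of $n$. So the bar complex of $A$ in degree $n$ is the invariant part of $C_\bullet[\{1,\dots,n\}]$.

Taking invariants is exact. By Theorem \ref{thm:tor}, $\Tor_2^A(\kk,\kk)$ therefore has a basis indexed by the isomorphism classes of those $x\in\bB_2$ that have no automorphism exchanging the blocks. A connected graded algebra is free if and only if $\Tor_2^A(\kk,\kk)=0$ \cite[Chapter 1]{PP}. This proves (2).

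Suppose that $\Box$ is associative, and let $x=a\bx_{S,T}b=b'\bx_{T,S}a'$ lie in $\bB_2$. A bijection exchanging $S$ and $T$ fixes $x$ exactly when it sends $a$ to $b'$ and $b$ to $a'$. Such a bijection exists if and only if $a\cong b'$ and $b\cong a'$. The last two claims now follow from Theorem \ref{thm:factor}.
\end{proof}

\section{Adjoint Hopf Monoids}

We return to Galois connections, where the relations can be described completely.

\subsection{Commutation Graph}

\begin{definition}
A based comonoid $(\bF,\Delta)$ and a set monoid $(\bF,\Box)$ form an \textbf{adjoint pair} if
\[ x\le y\bx_{S,T}z\iff\Delta_{S,T}(x)=y'\otimes z'\text{ for some }y'\le y\text{ and }z'\le z. \]
An \textbf{adjoint Hopf monoid} is a Hopf monoid $\kk\bF$ whose comultiplication belongs to an adjoint pair.
\end{definition}

When $\Delta$ never vanishes, this is the condition $\Delta\dashv\Box$ of \cite{San}. The case $\Box\dashv\Delta$ is obtained by reversing the order. The definition is equivalent to
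\begin{equation}\label{eq:sanchez}
\zeta_y\,\zeta_z=\zeta_{y\bx z},
\end{equation}
which is Sanchez's duality theorem.

\begin{lemma}
An adjoint Hopf monoid is reflective, with the same maps $\Box$.
\end{lemma}

\begin{proof}
Given $y$ and $z$, surjectivity provides an $x$ in the fibre over $(y,z)$, and $x\le y\bx z$. The inequality $y\bx z\le y\bx z$ gives $\Delta_{S,T}(y\bx z)=y'\otimes z'$ with $(y',z')\le(y,z)$. It follows that $x\le y\bx z\le y'\bx z'$, and hence $(y,z)\le(y',z')$. This proves (R1). By (R1), $y'\bx z'\le y\bx z$ is equivalent to $(y',z')\le(y,z)$ for all $y'$ and $z'$. This gives (R2).
\end{proof}

\begin{theorem}\label{thm:trace}
For an adjoint pair, $(\kk\bF,\Delta)$ is the comonoid of a Hopf monoid if and only if $(\bF,\Box)\cong\bM(\bQ)$ for a commutation graph $\bQ$. In this case $\omega_x\mapsto x^*$ is an isomorphism of comonoids $\kk\bF\to\Sh(\bQ)$.
\end{theorem}

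\begin{proof}
Suppose that $\kk\bF$ is a Hopf monoid. By Theorem \ref{thm:factor}, $(\bF,\Box)$ is presented by the relations \eqref{eq:exchange}. By \eqref{eq:sanchez}, such a relation gives $\zeta_a\zeta_b=\zeta_{b'}\zeta_{a'}$. Lemma \ref{lem:hopf}(3) then forces $a=a'$ and $b=b'$, so the relation is a commutation. By naturality, whether two indecomposables on disjoint sets commute depends only on their isomorphism classes. This defines the commutation graph.

Conversely, suppose that $(\bF,\Box)\cong\bM(\bQ)$. Then \eqref{eq:sanchez} gives the stated isomorphism of comonoids, and we transport the product of $\Sh(\bQ)$ along it.
\end{proof}

For example, if an adjoint Hopf monoid is cocommutative, then $\Box$ is commutative by \eqref{eq:sanchez}, and hence free commutative. So for Hopf monoids, the unique factorization hypothesis in \cite[Theorem 1.3]{San} always holds.

\subsection{Classification of Commutative Adjoint Hopf Monoids}
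When the product is commutative, it too is determined by the commutation graph. We will correct the generators $\zeta_a$ by the first Eulerian idempotent (see \cite{AM13}). The following lemma shows that this preserves their commutations.

\begin{lemma}\label{lem:central}
Let $\bA$ be a Hopf monoid, and let $f\in\bA[S]$ and $g\in\bA[T]$ satisfy $fg=gf$. Then $h_\pi(f)$ commutes with $g$ for every ordered set partition $\pi$ of $S$.
\end{lemma}

\begin{proof}
Write $\delta_\pi(f)=\sum f_1\otimes\dots\otimes f_k$, and put $u_i=\sum f_1\cdots f_i\,g\,f_{i+1}\cdots f_k$ for $0\le i\le k$. Let $\pi^i$ be obtained from $\pi$ by adding $T$ to the $i$th part. By \eqref{eq:compat}, $h_{\pi^i}(fg)=u_i$ and $h_{\pi^i}(gf)=u_{i-1}$. Hence $g\,h_\pi(f)=u_0=\dots=u_k=h_\pi(f)\,g$.
\end{proof}

\begin{theorem}\label{thm:shuffle}
A commutative adjoint Hopf monoid with commutation graph $\bQ$ is isomorphic to $\Sh(\bQ)$ as a Hopf monoid.
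\end{theorem}

\begin{proof}
The dual $\bA$ is cocommutative, so the $n$th convolution power $\Psi_n$ of its identity map is a morphism of comonoids. On a nonempty set, $\Psi_n=\sum_\pi\binom{n}{\ell(\pi)}h_\pi$. This is a polynomial in $n$ with no constant term and with linear coefficient
\[ e=\sum_\pi\frac{(-1)^{\ell(\pi)-1}}{\ell(\pi)}\,h_\pi. \]
For nonempty $S$ and $T$, the right side of $\delta_{S,T}\Psi_n=(\Psi_n\otimes\Psi_n)\delta_{S,T}$ is divisible by $n^2$. Thus $\delta_{S,T}\,e=0$, and every $e(f)$ is primitive. Also $e(f)\equiv f$ modulo $\bA_+^2$.

If $a\sim b$, then $\zeta_a$ and $\zeta_b$ commute. Two applications of Lemma \ref{lem:central} show that $e(\zeta_a)$ and $e(\zeta_b)$ commute. So $a\mapsto e(\zeta_a)$ extends to a morphism of Hopf monoids $\kk\bM(\bQ)\to\bA$. It is surjective because the $e(\zeta_a)$ span $\bA_+$ modulo $\bA_+^2$. The dimensions agree by Theorem \ref{thm:trace}, so it is an isomorphism. Now take duals.
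\end{proof}

This proves Theorem \ref{thm:D}. It remains to decide when two graphs give the same Hopf monoid. For a set $X$ of vertices, let $N(X)$ be the set of vertices adjacent to all of $X$. Call $a$ and $b$ \textbf{twins} if $N(a)=N(b)$. Adjacency descends to the classes of twins, and each class is a subspecies $\mathbf C\subseteq\bQ$. The \textbf{reduced graph} of $\bQ$ is the graph on these classes, where $\mathbf C$ is labelled by the isomorphism type of the vector species $\kk\mathbf C$. The next result is a species analogue of the isomorphism theorem for graph algebras \cite{KMNR}.

\begin{theorem}\label{thm:classification}
Two adjoint Hopf monoids are isomorphic as comonoids if and only if their labelled reduced graphs are isomorphic. Taking the reduced graph is a bijection from Hopf isomorphism classes of commutative adjoint Hopf monoids to isomorphism classes of labelled reduced graphs.
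\end{theorem}

\begin{proof}
The Hopf monoid $\kk\bM(\bQ)$ is generated by the primitive species $\kk\mathbf C$, subject to $[\kk\mathbf C,\kk\mathbf D]=0$ for adjacent classes. So it is determined by the reduced graph.

We now recover the reduced graph from the monoid $\bA=\kk\bM(\bQ)$. Let $\bV=\bA_+/\bA_+^2=\kk\bQ$. The commutator induces a bracket on $\bV$ with values in $\bA_+^2/\bA_+^3$. For $v=\sum v_aa$ and $w=\sum w_bb$ on disjoint sets,
\[ [v,w]=\sum_{a\not\sim b}v_aw_b\,(ab-ba), \]
and the words on the right are linearly independent. For a subspecies $\bW\subseteq\bV$, let $\bW^\perp$ consist of the $v$ that have zero bracket with every element of $\bW$ on a disjoint set. The formula shows that $\bW^\perp=\kk N(X)$, where $X$ is the set of vertices that occur in elements of $\bW$. Call the subspecies of the form $\bW^\perp$ closed.

The smallest closed subspecies containing $a$ is $\bW_a=\kk N(N(a))$. Since $N(N(N(a)))=N(a)$, we have $\bW_a=\bW_b$ exactly when $a$ and $b$ are twins, and $\bW_a\subseteq\bW_b^\perp$ exactly when $a\sim b$. Take the quotient of a closed $\bW$ by the sum of its proper closed subspecies. It has the basis $\{a:\bW_a=\bW\}$, so it is either zero or $\kk\mathbf C$ for one class $\mathbf C$. This recovers the vertices, edges, and labels.

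Theorem \ref{thm:trace} now gives the first claim, and Theorem \ref{thm:shuffle} gives injectivity in the second. For surjectivity, give $\bM(\bQ)$ the discrete order. In the basis dual to $\bM(\bQ)$, the comultiplication of $\Sh(\bQ)$ sends $x^*$ to $y^*\otimes z^*$ if $x=yz$ along $(S,T)$, and to $0$ if there is no such factorization. So $\Sh(\bQ)$ is a commutative adjoint Hopf monoid with graph $\bQ$.
\end{proof}

The last step lets $\Delta$ vanish. Arbitrary commutations also occur in the setting of \cite{San}, where a \textbf{poset Hopf monoid} has order-preserving set maps as its product and coproduct.

\begin{proposition}
Every finite graph $\Gamma$, with loops allowed, is an induced subgraph of the commutation graph of a commutative adjoint poset Hopf monoid.
\end{proposition}

\begin{proof}
Let $\bH[I]$ be the set of functions $\lambda$ that assign a set $\lambda(U,i)$ of vertices of $\Gamma$ to each $U\subseteq I$ and $i\in I\setminus U$, subject to one rule. For adjacent vertices $a,b$ and distinct $i,j\notin U$,
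\[ a\in\lambda(U,i),\ b\in\lambda(U\cup i,j)\ \Longrightarrow\ b\in\lambda(U,j),\ a\in\lambda(U\cup j,i). \]
Order $\bH[I]$ by pointwise reverse inclusion. Let $\Delta_{S,T}(\lambda)=(\lambda|S,\lambda/S)$, where $(\lambda|S)(U,i)=\lambda(U,i)$ and $(\lambda/S)(U,i)=\lambda(S\cup U,i)$. The product of $\lambda_1\in\bH[S]$ and $\lambda_2\in\bH[T]$ sends $(U,i)$ to $\lambda_1(U\cap S,i)$ if $i\in S$ and to $\lambda_2(U\cap T,i)$ if $i\in T$.

The product inherits the rule when $i$ and $j$ lie in the same part. When they lie in different parts, the two sides of the rule are the same statement. Both operations preserve the order, and substituting the definitions verifies the axioms of a commutative Hopf monoid.

The rule holds for the constant function with value the whole vertex set, and it is preserved by intersections. So there is an inclusion-minimum $\lambda$ with $\lambda|S\supseteq\lambda_1$ and $\lambda/S\supseteq\lambda_2$. Call it $\lambda_1\bx\lambda_2$. Then $\Box$ is right adjoint to $\Delta$, and it is associative by uniqueness of adjoints.

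Each vertex $a$ gives an indecomposable $a(i)\in\bH[\{i\}]$ with value $\{a\}$. If $a$ and $b$ are adjacent, then $a(i)\bx b(j)$ and $b(j)\bx a(i)$ both take the value $\{a\}$ on each pair $(U,i)$ and $\{b\}$ on each pair $(U,j)$. Otherwise their values at $(\emptyset,i)$ are $\{a\}$ and $\emptyset$.
\end{proof}

\subsection{Graded Hopf Algebras}
Without labels there are no separators, so we use the associated graded algebra instead. The first step below reduces Theorem \ref{thm:E} to the theorem of Duchamp and Luque \cite{DL}, of which we include a short proof. We need the projection lemma for traces \cite{CP}: two words with the same multiset of letters are equivalent under commutations if and only if their subwords on each pair of distinct noncommuting letters agree.

\begin{proof}[Proof of Theorem \ref{thm:E}]
The graded dual of $H$ is the monoid algebra $A=\kk M$. Let $L(x)$ be the largest number of factors different from $1$ in a factorization of $x$. Then $A_+^n$ is spanned by the $x$ with $L(x)\ge n$. The connected graded Hopf algebra $\gr A$ is generated by $A_+/A_+^2$, which consists of primitives. By the Milnor--Moore theorem \cite{MM} it is an enveloping algebra, so it has no zero divisors. This forces $L(xy)=L(x)+L(y)$. Hence $\gr A\cong\kk M$, and $\kk M$ has a coproduct $\delta$ for which all indecomposables are primitive.

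For a word $w$ in the indecomposables, $\delta(w)$ is the sum of $w_J\otimes w_{J^c}$ over all sets $J$ of positions. Let $D_aw$ be the sum of the words obtained by deleting one occurrence of $a$. Suppose that $w=w'$ in $M$. Comparing the terms of $\delta$ with left factor $a$ gives $D_aw=D_aw'$ in $\kk M$. Summing coefficients shows that $w$ and $w'$ have the same multiset of letters. It follows, by comparing terms of $\delta$ again, that their subwords on any set of letters are equal in $M$.

Suppose that $w$ and $w'$ are equal in $M$ but inequivalent under the commutations that hold in $M$. Take their length $n$ to be minimal. By the projection lemma and minimality, they involve only two letters $a$ and $b$, which do not commute. Thus $n\ge3$, and we may assume that $a$ occurs $p\ge2$ times. Distinct words in $a,b$ of length less than $n$ are distinct in $M$, so $D_aw=D_aw'$ holds in the free algebra. Therefore $D_a^{p-1}w=D_a^{p-1}w'$. If $w=a^{i_0}ba^{i_1}\cdots ba^{i_q}$, then
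\[ D_a^{p-1}w=(p-1)!\sum_{j=0}^q i_j\,b^jab^{q-j}. \]
This determines $w$, a contradiction. So $M$ is a trace monoid.

If no two distinct indecomposables commute, then $\kk M$ is free. If two do commute, then $A_+/A_+^2$ contains independent commuting elements of $\gr A$, so $A$ is not free.
\end{proof}

Characteristic $0$ is needed here. In characteristic $p$, the monoid algebra $\kk[a,b]/(a^p-b^p)$ is a Hopf algebra with $a$ and $b$ primitive.

\section{Examples}

\subsection{Permutations}
Let $\bF[I]$ be the set of pairs $(v,w)$ of linear orders on $I$. The product shuffles the first orders and concatenates the second. The map $\Delta_{S,T}$ restricts both orders if $S$ is an initial segment of $v$, and is zero otherwise. The Fock functor sends this Hopf monoid to the Malvenuto--Reutenauer Hopf algebra \cite[Chapter 15]{AM10}.

An inversion of $(v,w)$ is a pair on which $v$ and $w$ disagree. Compare two elements only when they have the same $v$, and do so by inclusion of inversion sets. Then $(v_1,w_1)\bx(v_2,w_2)=(v_1v_2,w_2w_1)$ is adjoint to $\Delta$, because it makes every pair between the two parts an inversion. Separators of $(v,w)$ are initial segments of $v$, so $\bB_2$ is empty. Theorem \ref{thm:cofree} recovers the cofreeness proved in \cite{AS}.

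\subsection{Matroids and Polymatroids}
Fix an integer $d\ge1$. A \textbf{$d$-polymatroid} on $I$ is a submodular function $r\colon2^I\to\mathbb Z$ with $r(\emptyset)=0$ and $0\le r(X\cup i)-r(X)\le d$. Matroids are the case $d=1$. The $d$-polymatroids form a Hopf monoid $\PM_d$ under direct sum and $\Delta_{S,T}(r)=r|S\otimes r/S$, where $(r/S)(X)=r(S\cup X)-r(S)$; see \cite{Der}. Put $r\le r'$ if $r(I)=r'(I)$ and $r(X)\le r'(X)$ for all $X$. Define
\[ (y\bx_{S,T}z)(X)=\min\big\{y(X\cap S)+d\,|X\cap T|,\ y(S)+z(X\cap T)\big\}. \]
For $d=1$ this is the free product of \cite{CS05}.

\begin{lemma}\label{lem:poly}
The Hopf monoid $\kk\PM_d$ is reflective, and $\Box$ is associative.
\end{lemma}

\begin{proof}
Let $f(X)$ and $g(X)$ be the two terms of the minimum. Both are submodular with increments in $[0,d]$, and $f-g$ is weakly increasing. Hence
\[ f(X)-f(X\cap Y)\ge g(X)-g(X\cap Y)\ge g(X\cup Y)-g(Y). \]
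This gives the submodular inequality for $\min(f,g)$ when the minimum is attained by $f$ at $X$ and by $g$ at $Y$. The other cases are symmetric or immediate. So $y\bx z$ is a $d$-polymatroid. Evaluating it on subsets and supersets of $S$ gives (R1).

The operator $\varphi_S=\Box_{S,T}\circ\Delta_{S,T}$ is
\begin{equation}\label{eq:phi}
(\varphi_Sr)(X)=\min\big\{r(X\cap S)+d\,|X\setminus S|,\ r(X\cup S)\big\}.
\end{equation}
It preserves the order and satisfies $r\le\varphi_Sr$. It is idempotent by (R1), so it is a closure operator. Finally, $\Box$ preserves the order, so it is associative.
\end{proof}

Call $r$ \textbf{uniform} if $r(X)=\min\{d|X|,r(I)\}$ for all $X$.

\begin{lemma}\label{lem:uniform}
For $k\ge2$, the species $\bB_k$ consists of the uniform $d$-polymatroids on $k$ elements.
\end{lemma}

\begin{proof}
A uniform $r$ is maximal in the order, so every subset is a separator. Conversely, an element $r\in\bB_k$ has complementary nonempty separators $S$ and $T$. It suffices to show that $r$ is uniform.

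Call $X$ deficient if $r(X)<\min\{d|X|,r(I)\}$. If there is a deficient set, choose one that minimizes $2r(X)-d|X|$. Since $\varphi_Sr=r$, one of the terms in \eqref{eq:phi} equals $r(X)$. If it is the first, then $X\cap S$ is deficient and its value is smaller by $d|X\setminus S|$, so $X\subseteq S$. If it is the second, then $X\cup S$ is deficient and its value is smaller by $d|S\setminus X|$, so $X\supseteq S$. In the same way, $X$ is comparable with $T$. Hence $X$ is $\emptyset$ or $I$, and neither is deficient.
\end{proof}

Let $u_i(j)$ denote the $d$-polymatroid of rank $i$ on $\{j\}$.

\begin{theorem}\label{thm:poly}
Let $d\ge1$.
\begin{enumerate}
\item The sequence of indecomposable $\Box$-factors of a $d$-polymatroid is unique up to isomorphism of each factor. The Hopf algebra $\mathcal F(\kk\PM_d)$ is cofree.
\item The dual of $\kk\PM_d$ is generated by the $\omega_a^*$ with $a$ indecomposable. Its defining relations are the relabellings of
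\[ \sum_{i+j=c}\big[u_i(1)^*,u_j(2)^*\big]=0,\qquad 0\le c\le 2d. \]
\item If $Q_d(t)$ is the exponential generating function of the indecomposables on at least two elements, then
\[ \PM_d(t)=\frac1{(1-dt)e^{-t}-Q_d(t)}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
A uniform polymatroid is fixed by every permutation, so (1) follows from Lemma \ref{lem:uniform} and Theorem \ref{thm:cofree}. The product $u_i(1)\bx u_j(2)$ lies below the uniform polymatroid of rank $c$ exactly when $i+j=c$. So (2) is Theorem \ref{thm:duality}. There are $dk+1$ uniform polymatroids on $k$ elements, and $\sum_{k\ge0}(dk+1)(-t)^k/k!=(1-dt)e^{-t}$. So (3) is Corollary \ref{cor:koszul}.
\end{proof}

For $d=1$, part (1) is the main result of \cite{CS05}. The indecomposable matroids listed in \cite{CS08} give $Q_1(t)=3t^4/4!+20t^5/5!+\cdots$. Part (3) then returns the numbers $1,2,5,16,68,406$ of labelled matroids on at most five elements.

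\begin{proposition}\label{prop:notadjoint}
For $d\ge1$, no choice of basis and order makes $\kk\PM_d$ an adjoint Hopf monoid.
\end{proposition}

\begin{proof}
Let $\bA$ be the dual. Identify $\bA[\{1\}]$ and $\bA[\{2\}]$ by relabelling, and call this $(d+1)$-dimensional space $V$. By Theorem \ref{thm:poly}(2), the kernel of the commutator map $V\otimes V\to\bA[\{1,2\}]$ has dimension $2d+1$ and consists of symmetric tensors. For a trace monoid, this kernel is spanned by the $a\otimes b$ with $a\sim b$. If all of these are symmetric, there are at most $d+1$ of them. Now apply Theorem \ref{thm:trace}.
\end{proof}

\subsection{Coloured Matroids}
By Theorem \ref{thm:poly}(1), the dual of the Hopf algebra of unlabelled polymatroids is still a monoid algebra. This does not hold for all reflective Hopf monoids.

Let $\bF[I]$ be the set of matroids on $I$ with a colouring $I\to\{1,2\}$. All operations keep the colours, and two elements are compared only when their colourings agree. By Lemma \ref{lem:poly}, $\kk\bF$ is a commutative reflective Hopf monoid with associative $\Box$.

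\begin{proposition}\label{prop:coloured}
The graded dual of $\mathcal F(\kk\bF)$ is not isomorphic, as a graded algebra, to the algebra of any graded monoid.
\end{proposition}

\begin{proof}
The degree one part $V$ has a basis $p_1,p_2,q_1,q_2$, dual to the coloops and loops of each colour. By Lemma \ref{lem:uniform} and the proof of Theorem \ref{thm:cofree}, the relations of degree two come from the three uniform matroids on two elements of different colours. As elements of $\bigwedge^2V$, they are
\[ \alpha\,p_1\wedge p_2+\beta\,(p_1\wedge q_2+q_1\wedge p_2)+\gamma\,q_1\wedge q_2,\qquad \alpha,\beta,\gamma\in\kk. \]
Such an element has square zero exactly when $\alpha\gamma-\beta^2=0$. This ternary form is nondegenerate, so it vanishes on no two-dimensional subspace.

Suppose that the dual is a graded monoid algebra. By Theorem \ref{thm:E}, the monoid is a trace monoid. It has four generators of degree one, with three commuting pairs among them. Two of these pairs share a generator. They give relations $a\wedge b$ and $a\wedge c$, which span a plane of elements with square zero. This is a contradiction.
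\end{proof}

In all of these examples the relations are homogeneous of degree two in the generators, so the dual monoid $\bA$ is isomorphic to the Koszul monoid $\gr\bA$. We do not know whether $\bA\cong\gr\bA$ for every reflective Hopf monoid.

\begin{thebibliography}{99}

\bibitem{AM10} M.~Aguiar and S.~Mahajan, \emph{Monoidal functors, species and Hopf algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem{AM13} M.~Aguiar and S.~Mahajan, \emph{Hopf monoids in the category of species}, Contemp. Math. 585 (2013), arXiv:1210.3120.

\bibitem{AS} M.~Aguiar and F.~Sottile, \emph{Structure of the Malvenuto--Reutenauer Hopf algebra of permutations}, Adv. Math. 191 (2005).

\bibitem{BGLPV} N.~Bergeron, R.~S. Gonz\'alez D'Le\'on, S.~X. Li, C.~Y.~A. Pang, and Y.~Vargas, \emph{Hopf algebras of parking functions and decorated planar trees}, Adv. in Appl. Math. 143 (2023).

\bibitem{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

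\bibitem{CP} R.~Cori and D.~Perrin, \emph{Automates et commutations partielles}, RAIRO Inform. Th\'eor. 19 (1985).

\bibitem{CS05} H.~Crapo and W.~Schmitt, \emph{A unique factorization theorem for matroids}, J. Combin. Theory Ser. A 112 (2005), arXiv:math/0409099.

\bibitem{CS08} H.~Crapo and W.~Schmitt, \emph{Primitive elements in the matroid-minor Hopf algebra}, J. Algebraic Combin. 28 (2008), arXiv:math/0511033.

\bibitem{Der} H.~Derksen, \emph{Symmetric and quasi-symmetric functions associated to polymatroids}, arXiv:0801.4393.

\bibitem{DL} G.~Duchamp and J.-G. Luque, \emph{Congruences compatible with the shuffle product}, Formal Power Series and Algebraic Combinatorics, Springer, 2000, hal-00086292.

\bibitem{KMNR} K.~H. Kim, L.~Makar-Limanov, J.~Neggers, and F.~W. Roush, \emph{Graph algebras}, J. Algebra 64 (1980).

\bibitem{Mar} E.~Marberg, \emph{Strong forms of self-duality for Hopf monoids in species}, arXiv:1312.4681.

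\bibitem{Men} M.~A. M\'endez, \emph{Koszul duality for monoids and the operad of enriched rooted trees}, arXiv:0812.4831.

\bibitem{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem{PRS} I.~Peeva, V.~Reiner, and B.~Sturmfels, \emph{How to shell a monoid}, Math. Ann. 310 (1998).

\bibitem{Pen} R.~Penaguiao, \emph{Pattern Hopf algebras}, arXiv:2001.09800.

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{San} M.~Sanchez, \emph{Poset Hopf monoids}, arXiv:2005.13707, version of May 2020.

\bibitem{Sch} W.~Schmitt, \emph{Hopf algebras and identities in free partially commutative monoids}, Theoret. Comput. Sci. 73 (1990).

\end{thebibliography}

\end{document}
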